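\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\rk}{rank}

\title[A sieve-free proof of the Smith normal form distribution]
{A sieve-free proof of the Smith normal form distribution of a random integer matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Stanley proved that the density of integer matrices whose Smith normal form begins with prescribed entries exists and is a product of local densities. Their proof rests on the Ekedahl--Poonen sieve. We prove the full theorem from scratch, replacing the sieve by a short packing lemma and a union bound that treats all primes alike. We also include a direct computation of the local densities.
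\end{abstract}

\maketitle

\section{The theorem}

Fix $1\le m\le n$. Under $\PP_k$, where $k\ge1$, let $M$ be an $n\times m$ matrix whose entries are independent and uniform on $\{-k,\dots,k\}$. Let $e_1(M)\mid\dots\mid e_m(M)$ be the nonnegative diagonal entries of its Smith normal form. For $d=(d_1,\dots,d_r)$ put
\[
\mu(d)=\lim_{k\to\infty}\PP_k\bigl(e_i(M)=d_i\text{ for all }i\le r\bigr),
\]
if the limit exists. For a prime power $q$, let $\mu_q(d)$ be the proportion of $n\times m$ matrices over $\Z/q\Z$ whose Smith form begins with $d_1,\dots,d_r$, up to units. The letter $p$ always denotes a prime.

The main theorem of Wang and Stanley is the following.

\begin{theorem}[{\cite[Theorem 3.8]{WS}}]\label{main}
Let $1\le r\le\min(m,n-1)$, let $d_1\mid\dots\mid d_r$ be positive integers, and let $z=\prod_p p^{s_p}$ be a positive multiple of $d_r$. Then $\mu(d)$ exists, and
\[
\mu(d)=\prod_p\mu_{p^{s_p+1}}(d).
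\]
\end{theorem}

A companion formula makes the factors explicit. Say that a matrix over $\Z/p^s\Z$ has \emph{type} $(a_1,\dots,a_s)$ if, for each $i$, exactly $a_i$ diagonal entries of its Smith form are not divisible by $p^i$. Write $[j]=\prod_{i=1}^j(1-p^{-i})$, with $[0]=1$.

\begin{theorem}[{\cite[Theorem 3.2(i)]{WS}}]\label{local}
Let $s\ge1$ and $0=a_0\le a_1\le\dots\le a_s\le m$. A uniformly random $n\times m$ matrix over $\Z/p^s\Z$ has type $(a_1,\dots,a_s)$ with probability
\[
p^{-\sum_{i=1}^s(n-a_i)(m-a_i)}\,
\frac{[n]\,[m]}{[n-a_s]\,[m-a_s]\,\prod_{i=1}^s[a_i-a_{i-1}]}.
\]
\end{theorem}

\subsection*{Previous proofs}
The Chinese remainder theorem handles any finite set of primes. The difficulty in Theorem~\ref{main} is to control all the other primes at once, including those much larger than $k$.

Wang and Stanley do this with the sieve of Ekedahl \cite{E}, in the form given by Poonen and Stoll \cite[Lemma 21]{PS} and Poonen \cite[Lemma 5.1]{P}. It says that, for coprime integer polynomials $F$ and $G$, the set of $x$ for which $F(x)$ and $G(x)$ share a prime factor $p>L$ has upper density tending to $0$ as $L\to\infty$. They extend it to several families of polynomials, deduce a general theorem on gcds of polynomial values, and apply that theorem to minors using the irreducibility of the determinant. The standard proof of the sieve eliminates variables inductively and separates the primes by their size relative to $k$. It counts points on varieties modulo the smaller primes, and bounds the number of large prime factors of a polynomial value. Bodin and D\`ebes \cite[\S6]{BD} give a detailed account over $\Z$. I know of no earlier proof of the full Theorem~\ref{main} that avoids this sieve.

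Two special cases were known before \cite{WS}. Ekedahl \cite[\S3]{E} treated square matrices with cyclic cokernel. Elizalde and Woods \cite{EW} treated $r=m<n$ with $d=(1,\dots,1)$, also allowing translated boxes. They use M\"obius inversion, bounds for Hermite reduction, the divisor bound, triangulations, and volumes of sections of a cube. Maze, Rosenthal and Wagner \cite{MRW} gave a shorter argument for the latter case, but it assumes that density is countably subadditive. Micheli and Weger \cite{MW} pointed out this gap and repaired it with the sieve.

\subsection*{What is new}
The new contribution is the proof of Theorem~\ref{main} in Section~\ref{sec:main}. We discard a single event of probability $O(1/k)$, namely that a fixed $(r+1)\times r$ block has rank less than $r$ over $\Q$. Outside this event, the rank drops modulo $p$ with probability at most $C/p^2$, \emph{for every $p$ and every $k$}. So we can simply sum over $p$. The proof needs no minors, no elimination, no induction, no bound on numbers of divisors, and no comparison of $p$ with $k$. For $r=1$ it is the classical argument that two integers are coprime with probability $6/\pi^2$. The general gcd theorem that \cite{WS} uses as a tool is bypassed, and we do not reprove it.

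Lemma~\ref{pack} is a standard kind of estimate in the geometry of numbers, and I claim novelty only for its use here. Related bounds occur in \cite[\S3, Claim 2a]{EW} and in Fontein and Wocjan \cite[\S2]{FW}. Counting matrices through lattices that contain their rows is familiar from Katznelson \cite{K}.

Wang and Stanley obtain Theorem~\ref{local} by quoting an enumeration from \cite{FNKS}. To keep this paper self-contained, Section~\ref{sec:local} proves it directly. The idea there is Evans's Markov chain for elementary divisors \cite{Ev}, and is not new.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $B_k=\{-k,\dots,k\}^r$. Call a subgroup $\Lambda\subseteq\Z^r$ \emph{$k$-spanning} if $\Lambda\cap B_k$ contains $r$ linearly independent vectors. Write $\rk$ for rank over $\Q$, and $\rk_p$ for rank modulo $p$.

\begin{lemma}\label{pack}
If $\Lambda\subseteq\Z^r$ is $k$-spanning and has index $N$, then
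\[
\frac{|\Lambda\cap B_k|}{|B_k|}\le\frac{(r+1)^r}{N}.
\]
\end{lemma}

\begin{proof}
Take independent $w_1,\dots,w_r\in\Lambda\cap B_k$. Any $x\in\Z^r$ can be written as $\sum t_iw_i$ with $t_i\in\Q$, and then $x-\sum\lfloor t_i\rfloor w_i$ lies in $B_{rk}$. So each of the $N$ cosets of $\Lambda$ has a representative in $B_{rk}$. The translates of $\Lambda\cap B_k$ by these representatives are disjoint and lie in $B_{(r+1)k}$. Hence
$N|\Lambda\cap B_k|\le|B_{(r+1)k}|\le(r+1)^r|B_k|$.
\end{proof}

\begin{lemma}\label{rank}
Let $A$ be an $(r+1)\times r$ matrix whose rows are chosen independently and uniformly from $B_k$, and let $C=2(r+1)^{r(r+1)}$. For every $k\ge1$ and every prime $p$,
\[
\PP_k(\rk A<r)\le\frac{r}{2k+1},
\qquad
\PP_k(\rk A=r\text{ and }\rk_pA<r)\le\frac{C}{p^2}.
\]
\end{lemma}

\begin{proof}
If $\rk A<r$, one of the first $r$ rows lies in the span of the rows before it. That span satisfies a nontrivial linear equation, which determines one coordinate from the others. So each of these $r$ events has probability at most $1/(2k+1)$.

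If $\rk_pA<r$, all rows of $A$ lie in the preimage $\Lambda\subset\Z^r$ of a linear hyperplane of $\F_p^r$. There are $(p^r-1)/(p-1)\le2p^{r-1}$ such subgroups $\Lambda$, each of index $p$. If also $\rk A=r$, then the rows of $A$ themselves show that $\Lambda$ is $k$-spanning. It is therefore enough to sum, over the $k$-spanning $\Lambda$ only, the probability that all $r+1$ rows lie in $\Lambda$. By Lemma~\ref{pack}, this sum is at most
\[
2p^{r-1}\left(\frac{(r+1)^r}{p}\right)^{r+1}=\frac{C}{p^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $v_p$ be the $p$-adic valuation, with $v_p(0)=\infty$. Let $E_p$ be the event that $v_p(e_i(M))=v_p(d_i)$ for all $i\le r$. We want the limiting probability of $E=\bigcap_pE_p$. Fix an integer $L\ge z$.

The Smith form of $M$ reduces modulo $q_p=p^{s_p+1}$ to the Smith form of $M\bmod q_p$, which is unique up to units. Since $v_p(d_i)\le s_p$, the event $E_p$ says exactly that this reduced form begins with $d_1,\dots,d_r$, up to units. Thus $E_p$ is a condition on $M\bmod q_p$, satisfied by a proportion $\mu_{q_p}(d)$ of the residues. As $k\to\infty$, the matrix $M$ becomes uniformly distributed modulo the fixed integer $\prod_{p\le L}q_p$. By the Chinese remainder theorem,
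\begin{equation}\label{crt}
\lim_{k\to\infty}\PP_k\Bigl(\,\bigcap_{p\le L}E_p\Bigr)=\prod_{p\le L}\mu_{q_p}(d)=:\Pi_L .
\end{equation}

Let $A$ be the upper left $(r+1)\times r$ block of $M$, which exists because $r\le\min(m,n-1)$. A prime $p>L$ divides no $d_i$. If $E_p$ fails for such a prime, then $p\mid e_r(M)$, and so $\rk_pA\le\rk_pM<r$. Lemma~\ref{rank} now gives
\begin{equation}\label{tail}
0\le\PP_k\Bigl(\,\bigcap_{p\le L}E_p\Bigr)-\PP_k(E)
\le\frac{r}{2k+1}+\sum_{p>L}\frac{C}{p^2}
\le\frac{r}{2k+1}+\frac{C}{L}.
\end{equation}
By \eqref{crt} and \eqref{tail},
\[
\Pi_L-\frac CL\le\liminf_{k\to\infty}\PP_k(E)\le\limsup_{k\to\infty}\PP_k(E)\le\Pi_L .
\]
As $L\to\infty$, the partial products $\Pi_L$ decrease to $\prod_p\mu_{q_p}(d)$. The theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{sec:local}

We allow empty matrices, which have rank $0$. Choosing columns one at a time shows that there are $p^{na}[n]/[n-a]$ matrices of size $n\times a$ and rank $a$ over $\F_p$. An $n\times m$ matrix of rank $a$ is the product of an $n\times a$ and an $a\times m$ matrix, both of rank $a$, in exactly $|\mathrm{GL}_a(\F_p)|=p^{a^2}[a]$ ways: one for each ordered basis of its column space. So a uniform $n\times m$ matrix over $\F_p$ has rank $a$ with probability
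\begin{equation}\label{rho}
\rho(n,m,a)=p^{-(n-a)(m-a)}\frac{[n]\,[m]}{[n-a]\,[m-a]\,[a]} .
\end{equation}
This is the case $s=1$.

Now let $s\ge2$ and let $M$ be uniform over $\Z/p^s\Z$. The first coordinate of its type is $\rk_pM$. Condition on $M\bmod p$ being a given matrix of rank $a=a_1$. After permuting rows and columns in a way that depends only on $M\bmod p$, we have
\[
M=\begin{pmatrix}W&X\\Y&Z\end{pmatrix}
\sim\begin{pmatrix}I_a&0\\0&Z-YW^{-1}X\end{pmatrix}.
\]
Here $W$ is an $a\times a$ block that is invertible modulo $p$, hence modulo $p^s$, and $\sim$ denotes equivalence under invertible row and column operations.

The block $Z-YW^{-1}X$ vanishes modulo $p$, because $\rk_pM=a$. Given $W,X,Y$, the block $Z$ is uniform in its residue class modulo $p$. Hence $Z-YW^{-1}X=pM'$, where $M'$ is a uniform $(n-a)\times(m-a)$ matrix over $\Z/p^{s-1}\Z$. Invertible matrices modulo $p^{s-1}$ lift to invertible matrices modulo $p^s$, so the Smith form of $pM'$ is $p$ times that of $M'$. Thus $M$ has type $(a_1,\dots,a_s)$ exactly when $M'$ has type $(a_2-a_1,\dots,a_s-a_1)$.

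By induction on $s$, the required probability is
\begin{equation}\label{chain}
\prod_{i=1}^s\rho(n-a_{i-1},\,m-a_{i-1},\,a_i-a_{i-1}).
\end{equation}
On substituting \eqref{rho}, this product telescopes to the stated formula.\qed

\section{Explicit factors and boundary cases}

Take $z=d_r$ in Theorem~\ref{main}. For a prime $p$, put $s=v_p(d_r)$ and $a_i=\#\{j\le r:p^i\nmid d_j\}$ for $0\le i\le s$. The matrices counted by $\mu_{p^{s+1}}(d)$ are those of type $(a_1,\dots,a_s,\ell)$ with $\ell\ge r$. By \eqref{chain},
\[
\mu_{p^{s+1}}(d)=
\Bigl(1-\sum_{\ell=a_s}^{r-1}\rho(n-a_s,m-a_s,\ell-a_s)\Bigr)
\prod_{i=1}^s\rho(n-a_{i-1},m-a_{i-1},a_i-a_{i-1}),
\]
which is \cite[Theorem 4.3]{WS}. For example, if $r=m<n$ and $d=(1,\dots,1)$, the factor at $p$ is $\rho(n,m,m)=[n]/[n-m]$, and so $\mu(d)=\prod_{j=n-m+1}^n\zeta(j)^{-1}$.

The two cases excluded from Theorem~\ref{main} have density zero, as noted in \cite[Remark 3.9]{WS}. If some $d_i=0$, then $\rk M<m$. By the first paragraph of the proof of Lemma~\ref{rank}, applied to the first $m$ rows of $M$, this has probability at most $m/(2k+1)$. If $r=m=n$ and all $d_i>0$, then $\det M=\pm d_1\cdots d_n\ne0$. Given the other rows, $\det M$ is a linear form in the last row, so it takes each of these two values with probability at most $1/(2k+1)$.

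\end{document}
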